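\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\per}{\mathrm{per}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Dispersive effective wave equations in periodic media: optimal error estimates for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear wave equation in $\R^n$, $n\ge1$, with a bounded measurable coefficient of small period $\eps$. Dohnal, Lamacz, and Schweizer showed that a fourth order equation with constant coefficients describes its solutions up to an error $O(\eps)$ in $L^2+L^\infty$, for times of order $\eps^{-2}$. Later works reached longer times by raising the order of the equation. We prove that the fourth order equation itself has the error $O(\eps)$ for all $t\ge0$, and that the $L^\infty$-part of the error decays like $t^{-(n-1)/2}$. With correctors and prepared data, equations of order $2N+2$ have the error $O(\eps^N)$ for all times. These rates are sharp. We also show that no scalar effective differential equation of second order in time is accurate in $L^2$ for all times, unless the medium has no dispersion. The proofs use a new bound for the first Bloch eigenvalue: in every direction, the fourth order Taylor coefficient controls all higher ones.
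\end{abstract}

\section{Introduction}

A long wave in a finely structured periodic medium travels, to first approximation, as in a homogeneous medium. Over large distances it also disperses. Effective equations of higher order have been designed to capture this effect, and each of them comes with a time interval on which it has been justified. We ask what remains true after the end of this interval.

We consider, for $x\in\R^n$ and $a^\eps(x)=a_Y(x/\eps)$, the equation
\begin{equation}\label{eq:wave}
 \del_t^2u^\eps=\nabla\cdot(a^\eps\nabla u^\eps)
\end{equation}
with the initial condition
\begin{equation}\label{eq:initial}
 u^\eps(x,0)=f(x),\qquad \del_tu^\eps(x,0)=0.
\end{equation}

\begin{assumption}\label{ass}
The dimension $n\ge1$ is arbitrary. The field $a=a_Y:\R^n\to\R^{n\times n}$ is measurable, periodic with cell $Y=(-\pi,\pi)^n$, and takes values in the symmetric matrices. For some $\gamma>0$ it satisfies $\gamma|\xi|^2\le\xi\cdot a(y)\xi\le\gamma^{-1}|\xi|^2$ for all $y,\xi\in\R^n$.
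\end{assumption}

The solution is $u^\eps(t)=\cos(t\sqrt{L^\eps})f$, where $L^\eps=-\nabla\cdot a^\eps\nabla$ is defined by its quadratic form. Let $\mu_0(k)$ be the smallest eigenvalue of $-(\nabla+\ri k)\cdot a(\nabla+\ri k)$ on periodic functions. Near $k=0$, this function is analytic and even, and
\begin{equation}\label{eq:Taylor}
 \mu_0(k)=A(k)+C(k)+O(|k|^6)
\end{equation}
with forms $A$ and $C$ of degree two and four. We identify forms with symmetric tensors, and $AD^2$, $CD^4$ are obtained by replacing $k$ with $\nabla$. The classical homogenized equation is $\del_t^2w=AD^2w$. The tensor $C$ is called the dispersion or Burnett tensor.

\paragraph{Main result.}
Let $E\ge0$ be a quadratic form such that $F(k):=C(k)+E(k)A(k)$ is non-negative. One can take $E(k)=\kappa|k|^2$ with large $\kappa$. The weakly dispersive equation of Dohnal, Lamacz, and Schweizer \cite{DLS14,DLS15} is
\begin{equation}\label{eq:DLS}
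 \del_t^2w^\eps=AD^2w^\eps+\eps^2ED^2\del_t^2w^\eps-\eps^2FD^4w^\eps .
\end{equation}
It is well-posed, see Section \ref{ssec:models}. The main theorem of \cite{DLS14} states that
\begin{equation}\label{eq:old}
 \sup_{0\le t\le T_0\eps^{-2}}\|u^\eps(t)-w^\eps(t)\|_{L^2+L^\infty}\le C(a,f,T_0)\,\eps .
\end{equation}
It assumes that $n\le3$, that $a$ is of class $C^1$ and has spatial symmetries, and that $f\in L^1$ has a compactly supported Fourier transform $\hat f$.

We remove the restriction on $t$ and, at the same time, strengthen the norm. Since waves decay like $t^{-(n-1)/2}$, we measure errors in
\begin{equation}\label{eq:norm}
 \|g\|_{(t)}:=\inf\Big\{\|g_1\|_{L^2(\R^n)}+(1+t)^{\frac{n-1}2}\|g_2\|_{L^\infty(\R^n)}\ :\ g=g_1+g_2\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. Let $u^\eps$ and $w^\eps$ solve \eqref{eq:wave} and \eqref{eq:DLS}, both with the initial condition \eqref{eq:initial}.
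\begin{enumerate}
\item {\bf Error estimate for all times.} There is $C_0=C_0(n,\gamma,E)$ such that, for all $f\in W^{n+2,1}(\R^n)$ and all $\eps>0$,
\begin{equation}\label{eq:main}
 \sup_{t\ge0}\|u^\eps(t)-w^\eps(t)\|_{(t)}\le C_0\,\eps\,\|f\|_{W^{n+2,1}} .
\end{equation}
\item {\bf Pointwise estimate.} Let $n\le3$, $a\in C^1$, and let $f\in L^1(\R^n)$ have a compactly supported Fourier transform. Then, with $C_1=C_1(a,f,E)$ and for all small $\eps$,
\begin{equation}\label{eq:pointwise}
 \sup_{t\ge0}\ \sup_{x\in\R^n}|u^\eps(x,t)-w^\eps(x,t)|\le C_1\eps .
\end{equation}
\end{enumerate}
\end{theorem}

The data of \cite{DLS14} belong to $W^{n+2,1}$ by Bernstein's inequality. Hence each of the two items contains \eqref{eq:old} with $T_0=\infty$.

Item 1 is the lowest order case of Theorem \ref{thm:general}. That result provides, for every $N\ge1$, a well-posed differential equation of order $2N+2$ for which the $L^\infty$-part of the error is $O(\eps^N(1+t)^{-(n-1)/2})$ for all times. If correctors are included in the data and in the approximation, the $L^2$-part can be made of any order in $\eps$. For exactly prepared data it is absent.

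One would like to have \eqref{eq:main} with the $L^2$-norm alone. Our second theorem shows that this is false for every medium with $C\ne0$, and that no other scalar differential equation of second order in time does better.

\begin{theorem}\label{thm:optimal}
Let Assumption \ref{ass} hold, let $f\in H^1(\R^n)$, and let $w$ solve the classical homogenized equation with the data \eqref{eq:initial}. There is $C_2=C_2(n,\gamma)$ such that the following holds.
\begin{enumerate}
\item {\bf Media without dispersion.} If $C=0$, then $\mu_0=A$ near $k=0$, and $\sup_{t\ge0}\|u^\eps(t)-w(t)\|_{L^2}\le C_2\eps\|\nabla f\|_{L^2}$.
\item {\bf Failure in $L^2$.} Let $C\ne0$. Let $P$ and $Q\not\equiv0$ be real polynomials with $P/Q\ge0$ on $\R^n$, which may depend on $\eps$ in any way. Let $W$ be the solution of $Q(-\ri\nabla)\del_t^2W+P(-\ri\nabla)W=0$ given by $\hat W=\cos(t\sqrt{P/Q})\hat f$. Then
\[
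 \limsup_{t\to\infty}\|u^\eps(t)-W(t)\|_{L^2}\ge\|f\|_{L^2}-C_2\eps\|\nabla f\|_{L^2}.
\]
\item {\bf Sharpness.} Let $C\ne0$ and $f\ne0$. For some $c>0$ and all small $\eps$, one has $\sup_t\|u^\eps(t)-w(t)\|_{(t)}\ge c$. If the sixth order term of $\mu_0$ differs from $-CE$, then also $\sup_t\|u^\eps(t)-w^\eps(t)\|_{(t)}\ge c\,\eps$.
\end{enumerate}
\end{theorem}

For $E=\kappa|k|^2$, the last condition holds for all $\kappa$ with at most one exception. Item 3 also shows that the norm \eqref{eq:norm} distinguishes \eqref{eq:DLS} from the classical equation. An example in Section \ref{ssec:examples} shows that the $L^2$-part of \eqref{eq:norm} cannot be omitted.

The mechanism behind \eqref{eq:main} is as follows. Consider a direction $\theta$ and set $c=|C(\theta)|$. For $\eps^2tc\ge1$, dispersion reduces the amplitude of the wave by the factor $(\eps^2tc)^{-1/2}$. If the error in the phase is of size $\eps^4tc$, the total error is at most $t^{-(n-1)/2}$ times
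\[
 \min\{1,\eps^4tc\}\,(\eps^2tc)^{-1/2}\le\eps .
\]
The difficulty is that $C$ can vanish in some directions; this happens for every laminate of two isotropic phases when $n\ge2$. In such directions there is no gain in amplitude, while \eqref{eq:Taylor} only bounds the phase error by $\eps^4t$. We recover the missing factor $c$ from the inequality
\begin{equation}\label{eq:key-intro}
 |\mu_0(k)-A(k)|\le2\,|C(k)|\qquad\text{for small }k\in\R^n,
\end{equation}
and from its extension to complex $k$ in Proposition \ref{prop:eigenvalue}.

\subsection*{Comparison with the literature}

Santosa and Symes \cite{SS} identified the dispersive correction by a Bloch wave analysis. Error estimates on the time scale $\eps^{-2}$ were proved by Lamacz \cite{Lam} for $n=1$ and in \cite{DLS14} for $n\le3$. The symmetry assumptions were removed in \cite{DLS15}. The replacement of spatial by temporal derivatives that makes \eqref{eq:DLS} well-posed is now known as the Boussinesq trick, see \cite{ABV,AP}.

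\paragraph{Longer time scales.}
Benoit and Gloria \cite{BG}, Allaire, Lamacz-Keymling, and Rauch \cite{ALR}, and Abdulle and Pouchon \cite{AP} reached the time scale $\eps^{-\ell}$ for every $\ell$, with effective equations whose order grows with $\ell$. The strongest results of this type that we know are those of Duerinckx, Gloria, and Ruf \cite{DGR}. For bounded measurable coefficients and smooth source terms, they bound the error of the expansion of order $\ell$ by a multiple of $(C\eps)^\ell(1+t)$, in $L^2$ and in the energy norm. For operator norm estimates we refer to \cite{DS} and to the survey \cite{CL}.

All these bounds grow with $t$, so that a fixed differential equation is justified only on a time interval that is polynomial in $1/\eps$. Approximations for all times were known with the non-local symbol $\mu_0$ itself \cite{SS,DLS14}; compare also the expansion of infinite order in \cite{DGR}. Duerinckx and Gloria \cite{DG} obtained large-scale decay estimates for the heterogeneous solution which, in periodic media, hold for all times. These concern the size of $u^\eps$ and not its distance from an effective solution. To our knowledge, Theorem \ref{thm:main} is the first error estimate on the whole time axis for a fixed effective differential equation in a dispersive medium.

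\paragraph{The dispersion tensor.}
Conca, Orive, and Vanninathan \cite{COV} proved that $C\le0$ by writing $-C(k)$ as the energy of a combination of correctors. Our formula $-C=\nu^2$ below is a version of their result. The absence of dispersion in special directions of layered media is discussed in \cite{QK}. We have not found \eqref{eq:key-intro}, or the rigidity statement in Proposition \ref{prop:rigid}, in the literature. Our proof of \eqref{eq:key-intro} combines a Schur complement with harmonic coordinates, a classical tool that was applied to wave equations in \cite{OZ}. The reduction to the first Bloch band follows \cite{SS,DLS14}. The tools for oscillatory integrals are standard \cite{Stein}.

\smallskip
Section \ref{sec:Bloch} contains the Bloch analysis. In Section \ref{sec:alltimes} we compare the exact and the effective dispersion relations and prove Theorem \ref{thm:main}. Section \ref{sec:optimal} contains the proof of Theorem \ref{thm:optimal} and two examples.

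Unless stated otherwise, constants in $\lesssim$ and $O(\cdot)$ depend only on $n$, $\gamma$, and on the parameters $N$, $M$, $E$ of the approximation. We write $\la g\ra$ for the mean over $Y$ and use the normalized measure on $Y$. The dot product on $\C^n$ is bilinear, and the Fourier transform is unitary.

\section{Bloch wave analysis in harmonic coordinates}\label{sec:Bloch}

\subsection{Bloch wave expansion}

For $k\in\C^n$ we define on $H^1_\per=H^1_\per(Y;\C)$ the bilinear form
\[
 \mathfrak a_k(g,h):=\la a(\nabla+\ri k)g\cdot(\nabla-\ri k)h\ra .
\]
Let $H(k)$ be the associated operator. Thus $H(k)g=\mu g$ means $\mathfrak a_k(g,h)=\mu\la gh\ra$ for all $h\in H^1_\per$. For real $k$, the operator $H(k)$ is self-adjoint and non-negative in $L^2(Y)$, with smallest eigenvalue $\mu_0(k)$.

We use the Bloch decomposition in the following form, see \cite{CV} and \cite[Section XIII.16]{RS}. With $Z=(-1/2,1/2)^n$, the map
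\[
 (\mathcal Jg)(x):=(2\pi)^{-n/2}\int_{Z/\eps}g(x/\eps,k)\,e^{\ri k\cdot x}\,dk
\]
is unitary from $L^2(Z/\eps;L^2(Y))$ onto $L^2(\R^n)$, where $g(\cdot,k)$ is extended periodically. It satisfies
\begin{equation}\label{eq:fiber}
 \cos(t\sqrt{L^\eps})\,\mathcal Jg=\mathcal J\Big(\cos\big(t\eps^{-1}\sqrt{H(\eps k)}\big)g(\cdot,k)\Big).
\end{equation}

\subsection{The dispersion relation}

Let $\chi_j\in H^1_\per$ be the classical correctors, defined by $\nabla\cdot a(e_j+\nabla\chi_j)=0$ and $\la\chi_j\ra=0$. For $k\in\C^n$ we set
\[
 \Phi_k(y):=k\cdot(y+\chi(y)),\qquad G_k:=a\nabla\Phi_k\cdot\nabla\Phi_k,\qquad A(k):=\la G_k\ra .
\]
Then $\nabla\cdot a\nabla\Phi_k=0$, and $\gamma|k|^2\le A(k)\le\gamma^{-1}|k|^2$ for real $k$. We will see that this $A$ is the form in \eqref{eq:Taylor}. The next lemma is known, compare \cite{PS}; Appendix \ref{app:elliptic} contains a proof.

\begin{lemma}\label{lem:mult}
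One has $\|\chi\|_{L^\infty}\lesssim1$ and $\|g\nabla\Phi_k\|_{L^2(Y)}\lesssim|k|\,\|g\|_{H^1(Y)}$ for all $g\in H^1_\per$.
\end{lemma}

Let $V$ be the space of functions in $H^1_\per$ with mean zero, normed by $\|g\|_V^2=\la a\nabla g\cdot\nabla\bar g\ra$, and let $V'$ be its dual. We define
\begin{equation}\label{eq:nu}
 q(k)\in V',\quad q(k)[h]:=\la G_kh\ra,\qquad \nu(k):=\|q(k)\|_{V'} .
\end{equation}
Thus $\nu(k)$ measures how far $G_k$ is from being constant. The map $q$ is a homogeneous quadratic polynomial with values in $V'$, and $\nu(k)\lesssim|k|^2$ by Lemma \ref{lem:mult}.

\begin{proposition}\label{prop:eigenvalue}
There is $\delta=\delta(n,\gamma)\in(0,1/2)$ such that $\mu_0$ extends to an even holomorphic function on $B_\delta=\{k\in\C^n:|k|<\delta\}$. It has the expansion \eqref{eq:Taylor}, and
\begin{equation}\label{eq:key}
 |\mu_0(k)-A(k)|\le2\nu(k)^2\quad\text{on }B_\delta,\qquad -C(k)=\nu(k)^2\quad\text{on }\R^n .
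\end{equation}
Moreover, there is a holomorphic map $B_\delta\ni k\mapsto\psi(\cdot,k)\in H^1_\per$ with
\[
 H(k)\psi=\mu_0(k)\psi,\qquad \psi=1+\ri k\cdot\chi+O(|k|^2)\ \text{ in }H^1_\per,\qquad \|\psi(\cdot,k)\|_{L^\infty}\lesssim1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Conjugation.} By Lemma \ref{lem:mult}, multiplication by $\chi_j$ is bounded on $H^1_\per$. Hence multiplication by $e^{\ri k\cdot\chi}$ is an isomorphism of $H^1_\per$ that depends holomorphically on $k$. We set
\[
 \mathfrak b_k(g,h):=\mathfrak a_k(e^{\ri k\cdot\chi}g,e^{-\ri k\cdot\chi}h)
 =\la a(\nabla g+\ri g\nabla\Phi_k)\cdot(\nabla h-\ri h\nabla\Phi_k)\ra .
\]
The pairing $\la gh\ra$ does not change under this substitution. Since $a\nabla\Phi_k$ is divergence free and $a$ is symmetric,
\begin{equation}\label{eq:cancel}
 \mathfrak b_k(1,h)=\mathfrak b_k(h,1)=\la G_kh\ra\qquad\text{for all }h\in H^1_\per .
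\end{equation}

\emph{Step 2. Reduction to a scalar equation.} Define $\mathcal T(k,\mu):V\to V'$ by
\[
 (\mathcal T(k,\mu)g)[h]=\mathfrak b_k(g,h)-\mu\la gh\ra .
\]
The operator $\mathcal T_0=\mathcal T(0,0)$ is an isometric isomorphism. For $|k|\le1$, Lemma \ref{lem:mult} gives $\|\mathcal T(k,\mu)-\mathcal T_0\|\lesssim|k|+|\mu|$. So there is $\delta_1\in(0,1)$ with $\|\mathcal T(k,\mu)^{-1}\|\le2$ for $|k|,|\mu|\le\delta_1$.

Let $k$ and $\mu$ be in this range. We write an eigenfunction as $e^{\ri k\cdot\chi}(c+g)$ with $c\in\C$ and $g\in V$, and test with $h\in V$ and with $h=1$. By \eqref{eq:cancel}, the eigenvalue problem is equivalent to
\[
 c\,q(k)+\mathcal T(k,\mu)g=0,\qquad c\,A(k)+q(k)[g]=c\,\mu .
\]
A non-trivial solution has $c\ne0$. Therefore $\mu$ is an eigenvalue if and only if
\begin{equation}\label{eq:Schur}
 \mu=A(k)-q(k)\big[\mathcal T(k,\mu)^{-1}q(k)\big].
\end{equation}
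The right hand side is $O(|k|^2)$ and its $\mu$-derivative is $O(|k|^4)$. For $k\in B_\delta$ with small $\delta$, the contraction principle gives a unique solution with $|\mu|\le\delta_1$, which is holomorphic in $k$. For real $k$ we have $0\le\mu_0(k)\le\mathfrak a_k(1,1)\le\delta_1$, so this solution is $\mu_0(k)$. Complex conjugation shows $\mu_0(-k)=\mu_0(k)$ for real $k$, and this identity extends to $B_\delta$.

\emph{Step 3. Conclusion.} The inequality in \eqref{eq:key} follows from \eqref{eq:Schur}. The same formula identifies the terms of degree two and four of $\mu_0$ as $A(k)$ and $C(k)=-q(k)[\mathcal T_0^{-1}q(k)]$. For real $k$, the functional $q(k)$ is real, and hence $C(k)=-\nu(k)^2$. We define
\[
 \psi(\cdot,k):=e^{\ri k\cdot\chi}\big(1-\mathcal T(k,\mu_0(k))^{-1}q(k)\big).
\]
The function $W=e^{\ri k\cdot y}\psi$ solves $-\nabla\cdot a\nabla W=\mu_0(k)W$ in $\R^n$. The bound on $\|\psi\|_{L^\infty}$ therefore follows from the local estimate \eqref{eq:DGNM}.
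\end{proof}

\subsection{Reduction to the first band}\label{ssec:reduction}

We expand $\psi(y,k)=\sum_\alpha\psi_\alpha(y)k^\alpha$. Cauchy's formula gives $\|\psi_\alpha\|_{L^\infty}\lesssim(2\sqrt n/\delta)^{|\alpha|}$. Set $\delta_0=\delta/(4\sqrt n)$. For complex $|k|\le\delta_0$, the Taylor polynomials $\psi^M=\sum_{|\alpha|\le M}\psi_\alpha k^\alpha$ are bounded in $L^\infty(Y)$ uniformly in $M$, and
\begin{equation}\label{eq:psiM}
 \|\psi(\cdot,k)-\psi^M(\cdot,k)\|_{L^\infty}\lesssim|k|^{M+1}.
\end{equation}
We define the corrector operators
\[
 S_M^\eps g:=\sum_{|\alpha|\le M}\psi_\alpha(x/\eps)(-\ri\eps\nabla)^\alpha g .
\]
In particular, $S_0^\eps g=g$ and $S_1^\eps g=g+\eps\chi(x/\eps)\cdot\nabla g$. If $\hat g$ is supported in $\{|\eps k|\le\delta_0\}$, then $S_M^\eps g=\mathcal J(\psi^M(\cdot,\eps k)\hat g(k))$. For such $g$ we also admit $M=\infty$, with $\psi^\infty=\psi$.

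Let $|k|_A=\sqrt{A(k)}$, and let $\lambda_0>0$ be so small that $|k|_A\le4\lambda_0$ implies $|k|<\delta_0$. We will decrease $\lambda_0$ in Proposition \ref{prop:kernel}. Fix a smooth function $\varphi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set $\varphi(k)=\varphi_0(|k|_A/\lambda_0)$. We split functions as
\[
 g=g_\flat+g_\sharp,\qquad \hat g_\flat(k)=\varphi(\eps k)\hat g(k).
\]
On the support of $\hat g_\sharp$ we have $|\eps k|\gtrsim1$. Since the $\psi_\alpha$ are bounded, this gives
\begin{equation}\label{eq:high}
 \|S_M^\eps g_\sharp\|_{L^2}\lesssim\eps^{M+1}\|\nabla^{M+1}g\|_{L^2}.
\end{equation}
Finally, we define $v^\eps$ by
\begin{equation}\label{eq:v}
 \hat v^\eps(k,t):=\cos\big(t\eps^{-1}\sqrt{\mu_0(\eps k)}\big)\,\hat f_\flat(k).
\end{equation}

\begin{lemma}\label{lem:reduction}
One has $\cos(t\sqrt{L^\eps})S_\infty^\eps f_\flat=S_\infty^\eps v^\eps(t)$. For $M<\infty$ and $f\in H^{M+1}(\R^n)$,
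\[
 \sup_{t\ge0}\big\|\cos(t\sqrt{L^\eps})S_M^\eps f-S_M^\eps v^\eps(t)\big\|_{L^2}\lesssim\eps^{M+1}\|\nabla^{M+1}f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:fiber}, since $\psi$ is an eigenfunction. It shows that the difference in the second claim equals
\[
 \cos(t\sqrt{L^\eps})\big(S_M^\eps f_\sharp+(S_M^\eps-S_\infty^\eps)f_\flat\big)+(S_\infty^\eps-S_M^\eps)v^\eps(t).
\]
The cosine is a contraction and $\mathcal J$ is unitary. We conclude with \eqref{eq:psiM} and \eqref{eq:high}.
\end{proof}

\section{Dispersive equations for all times}\label{sec:alltimes}

\subsection{Well-posed equations of arbitrary order}\label{ssec:models}

Let $N\ge1$ and let $d_N$ be the Taylor polynomial of degree $2N+2$ of $d:=A-\mu_0$. A real homogeneous polynomial $E\ge0$ of degree $2N$ is called \emph{admissible} if
\begin{equation}\label{eq:symbol}
 \tilde\mu(k):=A(k)-\frac{d_N(k)}{1+E(k)}\ge0\qquad\text{for all }k\in\R^n .
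\end{equation}
Since $|d_N(k)|\lesssim A(k)(|k|^2+|k|^{2N})$, the choice $E=\kappa|k|^{2N}$ is admissible for large $\kappa$. The associated effective equation is
\begin{equation}\label{eq:model}
 \big(1+E(-\ri\eps\nabla)\big)\big(\del_t^2-AD^2\big)w^\eps=\eps^{-2}d_N(-\ri\eps\nabla)w^\eps .
\end{equation}
This is one of the higher order versions of the Boussinesq trick, compare \cite{AP,DGR}. The Fourier transform turns \eqref{eq:model} into an ordinary differential equation. For $f\in L^2$, there is a unique distributional solution in $C([0,\infty);L^2)$ with the data \eqref{eq:initial}, namely
\begin{equation}\label{eq:w}
 \hat w^\eps(k,t)=\cos\big(t\eps^{-1}\sqrt{\tilde\mu(\eps k)}\big)\hat f(k).
\end{equation}
For $N=1$ we have $d_1=-C$ and $\tilde\mu=(A+F)/(1+E)$, so that \eqref{eq:model} is exactly \eqref{eq:DLS}.

The next lemma shows that the error of $\tilde\mu$ inherits the factor $\nu^2$ from \eqref{eq:key}.

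\begin{lemma}\label{lem:symbols}
For complex $k$ with $|k|$ sufficiently small,
\begin{align}
 |\mu_0(k)-A(k)-C(k)|+|\tilde\mu(k)-A(k)-C(k)|&\lesssim|k|^2\nu(k)^2,\label{eq:sym1}\\
 |\mu_0(k)-\tilde\mu(k)|&\lesssim|k|^{2N}\nu(k)^2 .\label{eq:sym2}
\end{align}
Furthermore, $|C(k)|\le\nu(k)^2$ on $\C^n$.
\end{lemma}

\begin{proof}
The last claim follows from $C=-q[\mathcal T_0^{-1}q]$. Let $d^{(j)}$ be the homogeneous part of degree $j$ of $d$. It vanishes unless $j\ge4$ is even, and $d^{(4)}=-C$. By \eqref{eq:key}, the function $z\mapsto d(zk)$ is bounded by $2|z|^4\nu(k)^2$ on the disc $|z|<\delta/|k|$. Cauchy's estimate gives
\[
 |d^{(j)}(k)|\le2\,(|k|/\delta)^{j-4}\,\nu(k)^2 .
\]
Summing over $j$, we find for $|k|\le\delta/2$ that $d_N=O(\nu^2)$, that $d+C$ and $d_N+C$ are $O(|k|^2\nu^2)$, and that $d-d_N=O(|k|^{2N}\nu^2)$. It remains to write $\tilde\mu=A-d_N+d_NE/(1+E)$. The last term is $O(|k|^{2N}\nu^2)$ as soon as $|E(k)|\le1/2$.
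\end{proof}

\subsection{A kernel estimate}

We now compare the two evolutions on a dyadic frequency shell. For small $\lambda>0$ we set
\[
 \Omega_0(\xi):=\lambda^{-1}\sqrt{\mu_0(\lambda\xi)},\qquad \Omega_1(\xi):=\lambda^{-1}\sqrt{\tilde\mu(\lambda\xi)} .
\]

\begin{proposition}\label{prop:kernel}
If $\lambda_0$ is sufficiently small, then the following holds for all $0<\lambda\le\lambda_0$, all $X\in\R^n$ and $T\in\R$, and all smooth $b$ with support in $\{1/2\le|\xi|_A\le2\}$:
\begin{equation}\label{eq:kernel}
 \Big|\int_{\R^n}e^{\ri X\cdot\xi}\big(e^{-\ri T\Omega_0(\xi)}-e^{-\ri T\Omega_1(\xi)}\big)b(\xi)\,d\xi\Big|
 \lesssim\lambda^N(1+|T|)^{-\frac{n-1}2}\|b\|_{C^{n+3}} .
\end{equation}
\end{proposition}

\begin{proof}
By complex conjugation we may assume $T\ge0$. After a linear change of variables and a rotation, we have $A(\xi)=\xi\cdot\xi$ and $X=|X|e_1$. Lemma \ref{lem:symbols} and the properties of $\nu$ are preserved, up to constants. We normalize $\|b\|_{C^{n+3}}=1$ and write
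\[
 \xi=(r,z)\in\R\times\R^{n-1},\qquad m:=\nu(e_1)\lesssim1 .
\]
No constant will depend on a lower bound for $m$. For $n=1$, the variable $z$ is absent and everything that concerns it is to be omitted.

\emph{Step 1. The phases.} On $\mathcal U=\{\xi\in\C^n:1/8<|\Re\xi|<4,\ |\Im\xi|<1/16\}$, the function $\rho=(\xi\cdot\xi)^{1/2}$ is holomorphic and bounded away from zero. For $s\in[0,1]$ let $\Omega_s=(1-s)\Omega_0+s\Omega_1$. We insert $k=\lambda\xi$ in Lemma \ref{lem:symbols} and expand the square root. For small $\lambda$, this gives holomorphic functions $R_s$ and $B$ on $\mathcal U$ with
\begin{align}
 \Omega_s&=\rho-\lambda^2R_s,& R_s&=-\frac{C}{2\rho}+O(\lambda^2\nu^2)=O(\nu^2),\label{eq:R}\\
 \Omega_1-\Omega_0&=\lambda^{2N+2}B,& B&=O(\nu^2).\label{eq:B}
\end{align}
By Cauchy's estimates, all derivatives of $R_s$ and $B$ are uniformly bounded on compact subsets of $\mathcal U$. We will use the identity
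\begin{equation}\label{eq:interp}
 e^{-\ri T\Omega_0}-e^{-\ri T\Omega_1}=\ri T\lambda^{2N+2}B\int_0^1e^{-\ri T\Omega_s}\,ds .
\end{equation}
It proves \eqref{eq:kernel} for $T\le1$. From now on, $T\ge1$.

\emph{Step 2. Localization.} Let $I=[1/4,3]$. The small constant $\eta>0$ will be fixed in Step 4, and $\lambda_0$ is chosen small in dependence on $\eta$. With a smooth cut-off we write $b=b'+b''$. Here $b'$ is supported in $\Gamma=\{1/4<r<3,\ |z|<\eta\}$, and $b''$ vanishes where $r>0$ and $|z|<\eta/2$.

On the support of $b''$ we have $|\xi/|\xi|-e_1|\ge\eta/4$. Since $\nabla\Omega_s=\xi/|\xi|+O(\lambda^2)$, it follows that $|X-T\nabla\Omega_s|\gtrsim|X|+T$ there. We use \eqref{eq:interp} and integrate by parts $n+1$ times. The contribution of $b''$ to \eqref{eq:kernel} is then $O(\lambda^{2N+2}T^{-n})$, which is sufficient.

\emph{Step 3. The reduced phase.} In this step, $r$ is a complex number at distance less than $1/32$ from $I$, and $z\in\C^{n-1}$ has $|z|<1/32$. Since $q$ is a quadratic polynomial, $\nu(r,z)\lesssim m+|z|$. Therefore
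\begin{equation}\label{eq:vanish}
 |R_s(r,z)|+|B(r,z)|\lesssim(m+|z|)^2 .
\end{equation}
Cauchy's estimate on the ball $|z|<\min\{m,1/32\}$ yields $|\nabla_zR_s(r,0)|\lesssim m$. For $m=0$, this follows directly from \eqref{eq:vanish}. Moreover, $|D_z^2R_s|\lesssim1$ for $|z|\le1/64$.

The equation $\nabla_z\Omega_s=0$ can be written as $z=\lambda^2\rho\,\nabla_zR_s$. For $|z|\le1/64$, the right hand side has Lipschitz constant $O(\lambda^2)$ in $z$, and its value at $z=0$ is $O(\lambda^2m)$. There is thus a unique solution $z=\zeta_s(r)$. It is holomorphic in $r$, real for real $r$, and satisfies
\begin{equation}\label{eq:zeta}
 |\zeta_s(r)|\lesssim\lambda^2m .
\end{equation}
Let $\phi_s(r):=\Omega_s(r,\zeta_s(r))$. From \eqref{eq:zeta} we obtain
\[
 \rho(r,\zeta_s)=r+O(\lambda^4m^2),\qquad R_s(r,\zeta_s)=R_s(r,0)+O(\lambda^2m^2).
\]
By \eqref{eq:key} we have $C(re_1)=-m^2r^4$. Hence \eqref{eq:R} gives
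\[
 \phi_s(r)=r-\tfrac12\lambda^2m^2r^3+O(\lambda^4m^2),
\]
while \eqref{eq:vanish} gives $B(r,\zeta_s(r))=O(m^2)$. Both relations hold in a fixed complex neighborhood of $I$, so they can be differentiated. For small $\lambda_0$ we conclude that
\begin{equation}\label{eq:reduced}
 |\phi_s''|\ge c\,\lambda^2m^2\quad\text{on }I,\qquad \|B(\cdot,\zeta_s(\cdot))\|_{C^1(I)}\lesssim m^2,
\end{equation}
with a constant $c>0$.

\emph{Step 4. Stationary phase.} All variables are real again. Let $\sigma:=T\lambda^2m^2$. We claim that, for $p\in C_c^\infty(\Gamma)$,
\begin{equation}\label{eq:osc}
 \Big|\int e^{\ri(|X|r-T\Omega_s)}p\,d\xi\Big|
 \lesssim\frac{T^{-\frac{n-1}2}}{(1+\sigma)^{1/2}}\Big(\|p(\cdot,\zeta_s(\cdot))\|_{C^1(I)}+T^{-1}\|p\|_{C^{n+3}}\Big).
\end{equation}
Taylor's formula shows $\Omega_s(r,\zeta_s(r)+z)=\phi_s(r)+\frac12z\cdot\mathcal M(r,z)z$, where
\[
 \mathcal M(r,z)=2\int_0^1(1-\tau)D_z^2\Omega_s(r,\zeta_s(r)+\tau z)\,d\tau=r^{-1}\id+O(|z|+\lambda^2).
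\]
All derivatives of $\mathcal M$ are uniformly bounded. We choose $\eta$ and then $\lambda_0$ so small that $|\zeta_s|<\eta$ and that $z\mapsto y=\mathcal M(r,z)^{1/2}z$ is a diffeomorphism on $|z|<3\eta$ whose inverse has uniformly bounded derivatives in $(r,y)$. The integral in \eqref{eq:osc} then equals
\[
 \int_Ie^{\ri(|X|r-T\phi_s(r))}J(r)\,dr,\qquad J(r)=\int_{\R^{n-1}}e^{-\ri T|y|^2/2}\,\tilde p(r,y)\,dy .
\]
The amplitude $\tilde p$ is supported in a fixed bounded set, and $\|\tilde p\|_{C^{n+3}}\lesssim\|p\|_{C^{n+3}}$. Its value at $y=0$ is $p(r,\zeta_s(r))$ times a Jacobian that is bounded in $C^1(I)$.

We apply \eqref{eq:Fresnel} to $\tilde p(r,\cdot)$ and to $\del_r\tilde p(r,\cdot)$. This bounds $\|J\|_{C^1(I)}$ by $T^{-(n-1)/2}$ times the bracket in \eqref{eq:osc}, which proves the claim for $\sigma\le1$. For $\sigma>1$, the factor $\sigma^{-1/2}$ follows from \eqref{eq:reduced} and van der Corput's lemma \eqref{eq:vdC}.

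\emph{Step 5. Conclusion.} If $\sigma\ge\lambda^{-2N}$, we apply \eqref{eq:osc} with $p=b'$ for $s=0$ and for $s=1$. Each of the two integrals is $O(\lambda^NT^{-(n-1)/2})$.

If $\sigma<\lambda^{-2N}$, we use \eqref{eq:interp} and apply \eqref{eq:osc} with $p=Bb'$. By \eqref{eq:reduced}, the contribution of $b'$ is bounded by a constant times
\[
 T\lambda^{2N+2}\,\frac{T^{-\frac{n-1}2}}{(1+\sigma)^{1/2}}\,(m^2+T^{-1})
 \le T^{-\frac{n-1}2}\big(\lambda^{2N}\sigma^{1/2}+\lambda^{2N+2}\big)\le2\lambda^NT^{-\frac{n-1}2}.
\]
This proves \eqref{eq:kernel}.
\end{proof}

\subsection{The approximation result}

We denote the homogeneous Besov spaces by $\dot B^s_{1,1}$ and recall that $W^{\ell,1}\subset\dot B^s_{1,1}$ for $0<s<\ell$. In the next theorem, $N$ is the order of the dispersion relation and $M$ is the order of the correctors.

\begin{theorem}\label{thm:general}
Let Assumption \ref{ass} hold. Let $N\ge1$ and $M\ge0$, let $E$ be admissible, and let $f\in H^{M+1}(\R^n)\cap L^1(\R^n)$. Let $w^\eps$ solve \eqref{eq:model} with the data $(f,0)$, and let $u^\eps$ solve \eqref{eq:wave} with the data $(S_M^\eps f,0)$. Then
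\[
 u^\eps-S_M^\eps w^\eps=r_1+r_2,
\]
where, for all $\eps>0$ and $t>0$,
\begin{align}
 \|r_1(t)\|_{L^2}&\lesssim\eps^{M+1}\|\nabla^{M+1}f\|_{L^2},\label{eq:r1}\\
 \|r_2(t)\|_{L^\infty}&\lesssim\eps^N\min\Big\{\|f\|_{\dot B^{N+n}_{1,1}},\ t^{-\frac{n-1}2}\|f\|_{\dot B^{N+(n+1)/2}_{1,1}}\Big\}.\label{eq:r2}
\end{align}
If $f\in L^1(\R^n)$ and $\hat f$ is supported in $\{|\eps k|_A\le\lambda_0\}$, the statement also holds for $M=\infty$, with $r_1=0$.
\end{theorem}

In particular, the choice $M=N-1$ gives $\sup_t\|u^\eps-S^\eps_Mw^\eps\|_{(t)}\lesssim\eps^N\|f\|_{W^{n+N+1,1}}$.

\begin{proof}
We set
\[
 r_1:=(u^\eps-S_M^\eps v^\eps)-S_M^\eps w^\eps_\sharp,\qquad r_2:=S_M^\eps(v^\eps-w^\eps_\flat).
\]
Since $|\hat w^\eps|\le|\hat f|$, the bound \eqref{eq:r1} follows from Lemma \ref{lem:reduction} and \eqref{eq:high}. In the case $M=\infty$ we have $f=f_\flat$ and $w^\eps_\sharp=0$, and the same lemma gives $r_1=0$.

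To estimate $r_2$, let $\beta(\xi)=\varphi_0(|\xi|_A)-\varphi_0(2|\xi|_A)$, $\lambda_j=2^{-j}\lambda_0$, and $\Lambda_j=\lambda_j/\eps$. Then $\varphi(\eps k)=\sum_{j\ge0}\beta(k/\Lambda_j)$ for $k\ne0$. Choose $\tilde\beta\in C_c^\infty(\R^n\setminus\{0\})$ with $\tilde\beta=1$ on the support of $\beta$, and define $f_j$ by $\hat f_j=\tilde\beta(k/\Lambda_j)\hat f$. By \eqref{eq:v} and \eqref{eq:w},
\[
 r_2(x,t)=\sum_{j\ge0}\int_{\R^n}K_j(x/\eps,x-x',t)f_j(x')\,dx',
\]
where
\[
 K_j(y,x,t)=\frac{\Lambda_j^n}{(2\pi)^n}\int e^{\ri\Lambda_jx\cdot\xi}\big[\cos(\Lambda_jt\,\Omega_0)-\cos(\Lambda_jt\,\Omega_1)\big]\psi^M(y,\lambda_j\xi)\beta(\xi)\,d\xi
\]
and $\Omega_0,\Omega_1$ are formed with $\lambda=\lambda_j$.

We treat $y$ as a parameter. By Cauchy's estimates, the amplitude $\psi^M(y,\lambda_j\xi)\beta(\xi)$ is bounded in $C^{n+3}$, uniformly in $j$, in $M\le\infty$, and in almost every $y$. Proposition \ref{prop:kernel} with $T=\pm\Lambda_jt$ yields
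\[
 \|r_2(t)\|_{L^\infty}\lesssim\eps^N\sum_{j\ge0}\Lambda_j^{n+N}(1+\Lambda_jt)^{-\frac{n-1}2}\|f_j\|_{L^1}.
\]
We bound $1+\Lambda_jt$ from below either by $1$ or by $\Lambda_jt$. Since $\sum_j\Lambda_j^s\|f_j\|_{L^1}\lesssim\|f\|_{\dot B^s_{1,1}}$, we obtain \eqref{eq:r2}.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}
We apply Theorem \ref{thm:general} with $N=1$ and $M=0$. The space $W^{n+2,1}$ embeds in $H^1$ and in the two Besov spaces of \eqref{eq:r2}. This proves \eqref{eq:main}.

In the situation of item 2, we have $f=f_\flat$ for small $\eps$. Then $v^\eps-w^\eps=r_2$ is $O(\eps)$ uniformly in $x$ and $t$. Since $\psi$ is an eigenfunction, \eqref{eq:fiber} gives $u^\eps-v^\eps=\mathcal Jg$ with
\[
 g(\cdot,k)=\hat f(k)\Big[\cos\big(t\eps^{-1}\sqrt{H(\eps k)}\big)-\cos\big(t\eps^{-1}\sqrt{\mu_0(\eps k)}\big)\Big]\big(1-\psi(\cdot,\eps k)\big).
\]
We now allow constants to depend on $\|a\|_{C^1}$. For real $|k'|\le\delta_0$ we have
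\[
 H(k')1=-\ri\nabla\cdot(ak')+k'\cdot ak'=O(|k'|),\qquad H(k')\psi=\mu_0(k')\psi=O(|k'|^2).
\]
So $1-\psi(\cdot,k')$ is $O(|k'|)$ in the graph norm of $H(k')$. The operator in square brackets has norm at most $2$ with respect to this graph norm. By elliptic regularity, the graph norm controls the norm of $H^2(Y)$ uniformly in $k'$, and $H^2(Y)\subset C(\bar Y)$ for $n\le3$. Hence $\|g(\cdot,k)\|_{L^\infty}\lesssim\eps|k||\hat f(k)|$. Integration over $k$ gives \eqref{eq:pointwise}. \qed

\section{Optimality and examples}\label{sec:optimal}

\subsection{Rigidity of the dispersion relation}

\begin{proposition}\label{prop:rigid}
For $\theta\in\R^n\setminus\{0\}$ the following are equivalent.
\begin{enumerate}
\item[(i)] $C(\theta)=0$.
\item[(ii)] The function $G_\theta=a\nabla\Phi_\theta\cdot\nabla\Phi_\theta$ is constant almost everywhere.
\item[(iii)] $\mu_0(s\theta)=s^2A(\theta)$ for small $s$.
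\item[(iv)] The function $s\mapsto\mu_0(s\theta)$ agrees near $s=0$ with a rational function.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:nu} and \eqref{eq:key}, both (i) and (ii) mean that $\nu(\theta)=0$, and this implies (iii). Clearly, (iii) implies (iv).

Assume (iv), with the rational function $p$. The forms $\mathfrak a_{s\theta}(g,h)-p(s)\la gh\ra$ define operators from $H^1_\per$ to its dual. They are compact perturbations of the isomorphism given by $\la a\nabla g\cdot\nabla h+gh\ra$. They depend holomorphically on $s$ in the complement of the poles of $p$, which is connected. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, they are either nowhere invertible or invertible outside a discrete set. By Proposition \ref{prop:eigenvalue}, they are not invertible for any small $s\in\C$. Therefore $p(s)$ is an eigenvalue of $H(s\theta)$ whenever $s$ is not a pole.

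For $k=k'+\ri k''$ with real $k',k''$, and for $U=(\nabla+\ri k')g$, one has
\[
 \Re\mathfrak a_k(g,\bar g)=\la aU\cdot\bar U\ra-\la ak''\cdot k''\,|g|^2\ra\ge-\gamma^{-1}|k|^2\la|g|^2\ra .
\]
Consequently, $\Re p(s)\ge-\gamma^{-1}|\theta|^2|s|^2$. The real part of a meromorphic function is unbounded below near a pole, so $p$ is a polynomial. If its degree were larger than two, the inequality would fail along a suitable ray. Hence the coefficient $C(\theta)$ of $s^4$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}, items 1 and 2]
Here we choose $\lambda_0$ as in Section \ref{ssec:reduction}, depending only on $n$ and $\gamma$. If $C=0$, then $\mu_0=A$ near the origin, so that $v^\eps=w_\flat$. Item 1 follows from Lemma \ref{lem:reduction} and \eqref{eq:high} with $M=0$.

Let $C\ne0$, and choose $\theta\in\R^n$ with $C(\theta)Q(\theta)\ne0$. By Proposition \ref{prop:rigid}, the analytic function $Q(k)\mu_0(\eps k)-\eps^2P(k)$ does not vanish identically near $0$. Hence the frequencies $\omega_0=\eps^{-1}\sqrt{\mu_0(\eps k)}>0$ and $\omega_1=\sqrt{P(k)/Q(k)}$ differ for almost every $k$ with $|\eps k|_A\le\lambda_0$. For such $k$, the mean of $(\cos t\omega_0-\cos t\omega_1)^2$ over $0\le t\le T$ tends to a limit $\ge1$ as $T\to\infty$. By Plancherel's theorem and dominated convergence,
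\[
 \limsup_{t\to\infty}\|v^\eps(t)-W(t)\|_{L^2}^2\ge\int_{|\eps k|_A\le\lambda_0}|\hat f|^2\,dk .
\]
The square root of the right hand side is at least $\|f\|_{L^2}-O(\eps\|\nabla f\|_{L^2})$. Lemma \ref{lem:reduction} now gives item 2.
\end{proof}

\subsection{Sharpness of the rates}

The next result shows that the factor $\eps^Nt^{-(n-1)/2}$ in \eqref{eq:r2} cannot be improved. We include the classical equation as the case $N=0$, with $\tilde\mu=A$.

\begin{proposition}\label{prop:sharp}
Let $N\ge0$, and assume that the Taylor term $\pi$ of degree $2N+4$ of $\mu_0-\tilde\mu$ is not zero. Let $f\in H^1(\R^n)$, $f\ne0$, let $u^\eps$ solve \eqref{eq:wave}--\eqref{eq:initial}, and let $w^\eps$ be given by \eqref{eq:w}. Then there is $c>0$ with the following property. For every small $\eps$ there is $t\in[\eps^{-2N-2},2\eps^{-2N-2}]$ such that
\[
 u^\eps(t)-w^\eps(t)=r_1+r_2,\quad \|r_1\|_{L^2}\le c
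 \qquad\Longrightarrow\qquad \|r_2\|_{L^\infty}\ge c\,\eps^Nt^{-\frac{n-1}2}.
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $a$ and $f$. We use coordinates in which $A=\id$, and we write $\Omega_0,\Omega_1$ for the phases with $\lambda=\eps$.

\emph{Step 1. The error in $L^2$ is of order one.} Let $t_\eps=\eps^{-2N-2}$. For fixed $k\ne0$, we have $t_\eps(\Omega_0-\Omega_1)(k)\to\vartheta(k):=\pi(k)/(2|k|)$ as $\eps\to0$. Therefore
\[
 \frac1{t_\eps}\int_{t_\eps}^{2t_\eps}(\cos t\Omega_0-\cos t\Omega_1)^2\,dt\ \to\ 1-\int_1^2\cos(s\vartheta(k))\,ds .
\]
The limit is positive for almost every $k$. By Fatou's lemma and Lemma \ref{lem:reduction}, there is $c_1>0$ such that, for every small $\eps$, some $t\in[t_\eps,2t_\eps]$ satisfies $\|u^\eps(t)-w^\eps(t)\|_{L^2}\ge8c_1$. We fix this $t$.

\emph{Step 2. The error is concentrated in a shell.} Choose $f_1$ with $\hat f_1\in C_c^\infty(\R^n\setminus\{0\})$ and $\|f-f_1\|_{L^2}\le c_1$. By Lemma \ref{lem:reduction}, for small $\eps$, the function $u^\eps(t)-w^\eps(t)$ differs by at most $3c_1$ in $L^2$ from a linear combination, with coefficients $\pm\frac12$, of the four functions
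\[
 g=e^{\mp\ri t\Omega(-\ri\nabla)}f_1,\qquad \Omega\in\{\Omega_0,\Omega_1\}.
\]
Let $P_j$ be the Fourier multiplier with symbol $\pm tk_j/|k|$. On the support of $\hat f_1$ we have $\nabla\Omega=k/|k|+O(\eps^2)$. Since $\eps^2t\ge1$, differentiation of $\hat g$ gives
\[
 \|(x_j-P_j)g\|_{L^2}\lesssim\eps^2t,\qquad \|(x_j-P_j)P_jg\|_{L^2}\lesssim\eps^2t^2 .
\]
Because of $\sum_jP_j^2=t^2$,
\[
 (|x|^2-t^2)g=\sum_jx_j(x_j-P_j)g+\sum_j(x_j-P_j)P_jg .
\]
Division by $|x|+t$ yields $\|(|x|-t)g\|_{L^2}\lesssim\eps^2t$. Thus there is $K$, independent of $\eps$, such that each $g$ has $L^2$-norm at most $c_1/2$ outside the shell $\Sigma=\{x:||x|-t|\le K\eps^2t\}$. The norm of $u^\eps(t)-w^\eps(t)$ outside $\Sigma$ is then at most $4c_1$, and its norm in $L^2(\Sigma)$ is at least $4c_1$.

\emph{Step 3. Conclusion.} If $\|r_1\|_{L^2}\le c_1$, then $3c_1\le\|r_2\|_{L^2(\Sigma)}\le|\Sigma|^{1/2}\|r_2\|_{L^\infty}$. The claim follows from $|\Sigma|\lesssim\eps^2t^n\lesssim\eps^{-2N}t^{n-1}$.
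\end{proof}

The cases $N=0$ and $N=1$ give item 3 of Theorem \ref{thm:optimal}, since the sixth order term of $A+C/(1+E)$ is $-CE$.

For general $N\ge1$, the term of degree $2N+4$ of $\tilde\mu$ is $-CE$ as well. If $C\ne0$, the hypothesis on $\pi$ therefore holds for $E=\kappa|k|^{2N}$ with at most one exceptional $\kappa$. For $f\in H^{M+1}$, the operator $S_M^\eps$ changes the data and $w^\eps$ only by $O(\eps)$ in $L^2$. Hence the lower bound also holds for $u^\eps-S_M^\eps w^\eps$ in Theorem \ref{thm:general}.

\subsection{Two examples}\label{ssec:examples}

\paragraph{Directions without dispersion.}
Let $n\ge2$ and $a(y)=\alpha(y_1)\id$, where $\alpha$ takes two different values $\alpha_1,\alpha_2$, each on a set of positive measure. Let $h=\la1/\alpha\ra^{-1}$ and $k=(k_1,k')$. Then $\nabla\Phi_k=(k_1h/\alpha,k')$ and $G_k=h^2k_1^2/\alpha+\alpha|k'|^2$. By Proposition \ref{prop:rigid}, $C$ vanishes exactly on the cone
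\[
 \alpha_1\alpha_2|k'|^2=h^2k_1^2 .
\]
This is the familiar Brewster angle, at which the interfaces do not reflect. An assumption that $C$ is negative definite would thus exclude the simplest composites.

\paragraph{The $L^2$-part cannot be omitted.}
Let $n=2$ and
\[
 a(y)=\begin{pmatrix}1+\cos^2y_2&-\cos y_2\\-\cos y_2&1\end{pmatrix}.
\]
Then $\chi=(\sin y_2,0)$ and $G_k=|k|^2$. So $A=\id$ and $C=0$, and $w^\eps=w$ solves the free wave equation. Let $\hat f\in C_c^\infty(\R^2)$, $f\ne0$.

In the variables $X=(x_1+\eps\sin(x_2/\eps),x_2)$, the function $U(X,t)=u^\eps(x,t)$ solves the free wave equation as well. Its initial value is
\[
 f(X_1-\eps\sin(X_2/\eps),X_2)=f(X)-\eps\sin(X_2/\eps)\,\del_1f(X)+O(\eps^2).
\]
The remainder is measured in the norm $\|\hat g\|_{L^1}$, which does not increase under $\cos(t\sqrt{-\Delta})$. On the support of $\hat f$ we have $|k\pm e_2/\eps|=1/\eps\pm k_2+O(\eps)$. Therefore, uniformly in $X$,
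\[
 U(X,t)=w(X,t)-\frac\eps2\sum_\pm\sin\Big(\frac{X_2\pm t}\eps\Big)\del_1f(X_1,X_2\pm t)+O\big(\eps^2(1+t)\big).
\]
Moreover, $|w(X,t)-w(x,t)|\le\eps\|\nabla w(t)\|_{L^\infty}$, and $\|\nabla w(t)\|_{L^\infty}\to0$ as $t\to\infty$. It follows that
\[
 \liminf_{t\to\infty}\ \liminf_{\eps\to0}\ \eps^{-1}\|u^\eps(t)-w^\eps(t)\|_{L^\infty}\ge\tfrac12\|\del_1f\|_{L^\infty}>0 .
\]
For the unprepared data \eqref{eq:initial}, the right hand side of \eqref{eq:pointwise} can thus not be multiplied by any decaying function of $t$.

\section*{Conclusions}

For bounded measurable periodic media in any dimension, the fourth order equation \eqref{eq:DLS} has the error $O(\eps)$ on the whole time axis in the norm \eqref{eq:norm}, and equations of higher order achieve every power of $\eps$. The rates are sharp. At very late times, these estimates do not assert that the phases of the two waves agree. They assert that the phases can disagree only where dispersion has already made both waves small. In $L^2$, a scalar effective differential equation of second order in time can be accurate for all times if and only if $C=0$. We have not decided whether this last statement extends to finite systems of effective equations, whose dispersion relations are algebraic instead of rational.

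\appendix

\section{Bounds for correctors and Bloch waves}\label{app:elliptic}

Let $W\in H^1_{\rm loc}(\R^n;\C)$ solve $-\nabla\cdot a\nabla W=\mu W$ with $\mu\in\C$, $|\mu|\le1$. We test with $h\bar W/(|W|^2+\tau^2)^{1/2}$ for $0\le h\in C_c^\infty$, take real parts, and let $\tau\to0$. This gives Kato's inequality $-\nabla\cdot a\nabla|W|\le|W|$ in the weak sense. The De Giorgi--Moser estimate for subsolutions \cite[Theorem 8.17]{GT} yields, with $R=R(n)$,
\begin{equation}\label{eq:DGNM}
 \|W\|_{L^\infty(Y)}\lesssim\|W\|_{L^2(\{|y|<R\})}.
\end{equation}
For $n=1$, this follows from the Caccioppoli and Sobolev inequalities.

\begin{proof}[Proof of Lemma \ref{lem:mult}]
The energy estimate gives $\|\chi_j\|_{H^1(Y)}\lesssim1$. Applying \eqref{eq:DGNM} to $\Phi:=\Phi_{e_j}$, we find $\|\chi_j\|_{L^\infty}\lesssim1$. For smooth, real, periodic $g$, we test $\nabla\cdot a\nabla\Phi=0$ with $\chi_jg^2$ and use $\nabla\chi_j=\nabla\Phi-e_j$. The result is
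\[
 \la g^2a\nabla\Phi\cdot\nabla\Phi\ra=\la g\,a\nabla\Phi\cdot(g\,e_j-2\chi_j\nabla g)\ra .
\]
By the Cauchy--Schwarz inequality, $\|g\nabla\Phi\|_{L^2}\lesssim\|g\|_{H^1}$. The general case follows by density and linearity.
\end{proof}

\section{Two estimates for oscillatory integrals}

Let $h$ be smooth and supported in a fixed ball of $\R^\ell$, and let $T\ge1$. Then
\begin{equation}\label{eq:Fresnel}
 \Big|\int_{\R^\ell}e^{-\ri T|y|^2/2}h(y)\,dy\Big|\lesssim T^{-\ell/2}\big(|h(0)|+T^{-1}\|h\|_{C^{\ell+3}}\big).
\end{equation}
Indeed, the integral equals $(\ri T)^{-\ell/2}\int e^{\ri|\xi|^2/(2T)}\hat h(\xi)\,d\xi$. Replacing the exponential by $1$ gives a multiple of $h(0)$. The error is controlled by $|e^{\ri|\xi|^2/(2T)}-1|\le|\xi|^2/(2T)$ and $|\hat h(\xi)|\lesssim(1+|\xi|)^{-\ell-3}\|h\|_{C^{\ell+3}}$.

We also use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. If $\Psi$ is real and smooth with $|\Psi''|\ge\sigma>0$ on an interval $I$, then, with an absolute constant,
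\begin{equation}\label{eq:vdC}
 \Big|\int_Ie^{\ri\Psi(r)}J(r)\,dr\Big|\lesssim\sigma^{-1/2}\big(\|J\|_{L^\infty(I)}+\|J'\|_{L^1(I)}\big).
\end{equation}

\end{document}
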